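\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\V{\mathcal V}
\newcommand\one{\mathbf 1}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the asymptotic mean of additive functionals on
fractional split trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holmgren, Ischebeck and Janson proved that an additive functional with a small
toll function on a split tree or fractional split tree with $n$ balls has mean
$\varpi(\ln n)n^\beta+o(n^\beta)$, where $\varpi$ is continuous and periodic,
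and constant in the nonlattice case. We give a short proof of the full theorem,
including the positivity of $\varpi$. One induction shows that the mean
satisfies a H\"older estimate in $n$. By this estimate, the interpolated mean
solves a renewal equation with a small continuous inhomogeneous term, and one
application of the key renewal theorem gives the asymptotics. We also deduce
the accompanying limit law, for a larger class of toll functions.
\end{abstract}

\section{Introduction}

This paper concerns sums over the fringe subtrees of a \emph{split tree}.
Devroye \cite{devroye} defined these random trees as a common model for binary
search trees, tries, quadtrees and other data structures. We work with the more
general \emph{fractional split trees} of Holmgren, Ischebeck and Janson
\cite{HIJ} and keep their notation.

Fix integers $b\ge2$, $s\ge1$ and $s_0,s_1\ge0$ with $c:=s_0+bs_1\le s+1$. The
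\emph{split vector} $\V=(V_1,\dots,V_b)$ is a random vector with $V_i\ge0$ and
$\sum_iV_i\le1$. As in \cite{HIJ}, we assume
\begin{equation}\label{eq:assumptions}
  \P\Bigl(\min_i V_i>0\Bigr)>0
  \qquad\text{and}\qquad \sum_{i=1}^b\P(V_i>0)>1 .
\end{equation}
Attach independent copies of $\V$ to the nodes of the infinite $b$-ary tree,
and give $n$ balls to the root. A node $v$ that receives $n_v\le s$ balls keeps
them. If $n_v>s$, it keeps $s_0$ balls and hands $s_1$ to each child. Given the
split vector $(V_1,\dots,V_b)$ at $v$, each of the other $n_v-c$ balls
independently moves to the $i$-th child with probability $V_i$, and is lost
with probability $1-\sum_iV_i$. The nodes with $n_v>0$, marked with the numbers
$n_v$, form the fractional split tree $T_n$. Ordinary split trees are the case
$\sum_iV_i=1$.

Write $T_n^v$ for the \emph{fringe subtree} formed by $v$ and its descendants.
Given $n_v$, it is a copy of $T_{n_v}$. A real function $\phi$ on marked trees,
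called a \emph{toll function}, defines the \emph{additive functional}
\begin{equation}
  X_n=X_n(\phi):=\sum_{v\in T_n}\phi(T_n^v),\qquad X_0=0 .
\end{equation}
We assume that $\phi(T_n)$ is integrable and put $\phi_n:=\E\,\phi(T_n)$ for
$n\ge1$.

The study of random fringe subtrees goes back to Aldous \cite{aldous}. Renewal
theory has been applied to splitting algorithms by Mohamed and Robert
\cite{MR}, to the number of nodes of nonlattice split trees by Holmgren
\cite{holmgren}, and to the total path length by Broutin and Holmgren
\cite{BH}. General small toll functions and fractional split trees were treated
in \cite{HIJ}, by a development of the method of \cite{holmgren,BH}.

Let $V:=V_I$, with $I$ uniform on $\{1,\dots,b\}$ and independent of everything
else, and let
\begin{equation}
  \lambda(t):=b\,\E V^t=\sum_{i=1}^b\E V_i^t,\qquad t>0 .
\end{equation}
By \eqref{eq:assumptions} we have $\P(0<V<1)>0$, and $\lambda$ is continuous
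and strictly decreasing with $\lambda(0+)>1\ge\lambda(1)$. The \emph{Malthusian
parameter} is the root $\beta\in(0,1]$ of $\lambda(\beta)=1$. Let $\widehat V$
have the law $bv^\beta\,\P(V\in\mathrm dv)$ on $(0,1]$, and let
$\mu:=\E[-\ln\widehat V]\in(0,\infty)$. In the \emph{lattice case} there is a
$d>0$ such that $\ln V\in d\ZZ$ a.s.\ on $\{V>0\}$, and $d$ denotes the largest
such number. Otherwise $d:=0$. Thus $d$ is also the span of $-\ln\widehat V$.

We write $x^+:=\max\{x,0\}$, and $\|\cdot\|_p$ for the $L_p$ norm. Constants may
depend on the tree model, on $\phi$ and on the exponents involved.

\section{Results}

Our aim is a short proof of the main theorem of \cite{HIJ}.

\begin{theorem}[{\cite[Theorem 2.1]{HIJ}}]\label{thm:mean}
Suppose that $\phi_n=O(n^{\beta-\delta})$ for some $\delta>0$. Then
\begin{equation}\label{eq:mean}
  \E X_n=\varpi(\ln n)\,n^\beta+o(n^\beta)
\end{equation}
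for a bounded, continuous, $d$-periodic function $\varpi$, which is constant in
the nonlattice case. If moreover all $\phi_n\ge0$, and $\phi_k>0$ for some
$k\ge s_1$, then $\inf\varpi>0$.
\end{theorem}

The idea is as follows. A child of the root receives $nV$ balls, up to an error
of order $\sqrt n$. Without this error, the recursion for $\E X_n$ would be a
renewal equation in $\ln n$. So it is enough to show that changing $n$ by
$O(\sqrt n)$ changes $\E X_n$ by $O(n^{\beta-\varepsilon})$ for some
$\varepsilon>0$. Such a bound need not be sharp, and the slack allows us to
prove it by a contraction argument (Lemma~\ref{lem:holder}).

\begin{remark}[Comparison with the earlier proof]
The only earlier proof known to us is the one in \cite[Section~4]{HIJ}. It cuts
the tree where the conditionally expected number of balls drops below a
threshold, discards atypical nodes on the cut, sorts the others into narrow
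classes, and applies the renewal theorem to each class. The function $\varpi$
arises as a limit in the threshold, first for special toll functions and then,
by truncation, for general ones. Continuity of $\varpi$ is shown by an argument
with prime divisors, and positivity by means of an embedded Galton--Watson
tree. The proof below looks only at the split at the root and treats all toll
functions together. It gives $\varpi$ as one integral or one uniformly
convergent series. Its only outside input is the classical renewal theorem.
\end{remark}

\begin{remark}[Origin of the ideas]
Lemma~\ref{lem:holder} has two precursors in \cite{HIJ}. Lemma~4.3 there bounds
increments of the mean when $\phi_n$ is constant for $n>s$, and Lemma~6.2 there,
used for approximating $\varpi$, bounds the effect of a single extra ball by a
contraction. We apply such a contraction to any number of extra balls at once.
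A computation similar to \eqref{eq:g-bound} is used for the converse result
\cite[Proposition~2.10]{HIJ}. Letting the inhomogeneous term of a renewal
equation depend on the unknown function is the idea of Goldie's implicit
renewal theory \cite{goldie}; see \cite{JO} for trees. For deterministic
divide-and-conquer recurrences, renewal equations appear in \cite{erdos} and
linear interpolation in \cite{HJT}. Adding a lower-order term to make an
induction work, as we do in Section~\ref{sec:lower}, is a standard device; see
e.g.\ \cite{leighton}.
\end{remark}

The limit law \cite[Theorem~2.2]{HIJ} follows quickly from
Theorem~\ref{thm:mean}. We include it because the assumption made there, that
the toll of a node depends only on the numbers of balls sent to its children,
is not needed. Let $M_v$ be the product of the splitters along the path from the
root to $v$, and let $W$ be the limit of the nonnegative martingale
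$W_k:=\sum_{|v|=k}M_v^\beta$ (cf.\ \cite{biggins}). We build all $T_n$ from the
same split vectors.

\begin{theorem}\label{thm:limit}
Suppose that $\|\phi(T_n)\|_2=O(n^{\beta-\delta})$ for some $\delta>0$. Then
$\|X_n-W\,\E X_n\|_2=o(n^\beta)$. In particular, if $\varpi$ is bounded away
from zero, then
\begin{equation}\label{eq:limit}
  \frac{X_n-\E X_n}{n^\beta\varpi(\ln n)}\longrightarrow Y:=W-1
  \quad\text{in }L_2 .
\end{equation}
The law of $Y$ is the only centered square-integrable solution of
$Y+1\overset d=\sum_iV_i^\beta(Y^{(i)}+1)$, where the $Y^{(i)}$ are copies of
$Y$, independent of each other and of $\V$. Its variance is
\begin{equation}\label{eq:var}
  \Var Y=\frac{\Var\bigl(\sum_iV_i^\beta\bigr)}{1-\lambda(2\beta)},
\end{equation}
so $Y=0$ a.s.\ exactly when $\sum_iV_i^\beta=1$ a.s.
\end{theorem}

\section{Examples}

We give one example for each theorem. Neither is used in the proofs.

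\begin{example}[Binary search trees]
Take $b=2$, $s=s_0=1$, $s_1=0$ and $\V=(U,1-U)$ with $U$ uniform on $[0,1]$, so
that $\beta=1$ and $\mu=\frac12$. For $\phi\equiv1$ we have $X_n=n$, which lets
us test formula \eqref{eq:varpi} below. The function $g$ in \eqref{def:g} equals
$1-\frac1{2x}$ on $[\frac12,1]$ and $\frac1{2x}$ on $[1,\infty)$. Hence
$\varpi=2\int_{1/2}^\infty g(x)x^{-2}\,\mathrm dx=1$, as it must be.
\end{example}

\begin{example}[Independence number]
The independence number $\alpha(T)$ has the toll function
$\alpha(T)-\sum_i\alpha(T^i)\in\{0,1\}$, where $T^1,\dots,T^b$ are the subtrees
of the root. This toll depends on the whole tree, and \cite{HIJ} treats its
mean. Since $\phi_s=1$ and $s\ge s_1$, Theorems~\ref{thm:mean}
and~\ref{thm:limit} give $\alpha(T_n)/\E\,\alpha(T_n)\to W$ in $L_2$. For
ordinary split trees $W=1$.
\end{example}

\section{Asymptotic mean}\label{sec:mean}

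This section contains the proof of Theorem~\ref{thm:mean}. We write down the
recursion for
\[
  a_n:=\E X_n
\]
in Section~\ref{sec:recursion} and bound the increments of $a_n$ in
Section~\ref{sec:upper}. Section~\ref{sec:renewal} proves \eqref{eq:mean}, and
Section~\ref{sec:lower} proves the positivity of $\varpi$.

Decreasing $\delta$ if necessary, we assume $\delta<\beta/2$. Put
$\gamma:=\beta-\delta$ and $\eta:=3\delta/2$. Both lie in $(0,1)$, we have
$\phi_n=O(n^\gamma)$ and $\gamma>\beta/2$, and
\begin{equation}\label{eq:exponents}
  \gamma+\eta/2<\beta<\gamma+\eta .
\end{equation}

\subsection{The recursion}\label{sec:recursion}

Let $U_1,U_2,\dots$ be uniform on $[0,1]$, independent of each other and of $V$.
For every $n\ge0$ define
\begin{equation}\label{def:N}
  N_n:=s_1+\sum_{j=1}^{(n-c)^+}\one(U_j\le V).
\end{equation}
For $n>s$, this is distributed as the number of balls received by the $I$-th
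child of the root, and
\begin{equation}\label{def:q}
  N_n\le n,\qquad q_n:=b\,\P(N_n=n)<1 .
\end{equation}
Indeed, $q_n=0$ if $s_0+s_1>0$, and otherwise $q_n=\lambda(n)<\lambda(1)\le1$.

Given $V$, the variable $N_n$ has variance at most $n$, and its mean differs
from $nV$ by at most $c$. By Jensen's inequality, for real $x\ge1$ and
$0<p\le2$,
\begin{equation}\label{eq:binomial}
  \E\,|N_{\lfloor x\rfloor}-xV|^p\le\bigl(x+(c+1)^2\bigr)^{p/2}=O(x^{p/2}).
\end{equation}

Next we check integrability: if $p\ge1$ and all $\phi(T_n)$ are in $L_p$, then
so are all $X_n(|\phi|)$. This is clear for $n\le s$. For $n>s$, let $y_k$ be
the $L_p$ norm of the sum of $|\phi(T_n^v)|$ over the nodes of depth less than
$k$. At most one child of the root receives all $n$ balls, and there is such a
child with probability $q_n$. Hence
\[
  y_{k+1}\le\|\phi(T_n)\|_p+b\max_{j<n}\|X_j(|\phi|)\|_p+q_n^{1/p}y_k ,
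\]
and $\sup_ky_k<\infty$ by induction on $n$. In particular $a_n$ is finite, and
splitting at the root gives
\begin{equation}\label{eq:recursion}
  a_n=\phi_n+b\,\E\,a_{N_n}\qquad(n>s).
\end{equation}

\subsection{Upper bound on the increments}\label{sec:upper}

\begin{lemma}\label{lem:holder}
There is a constant $K$ such that
\[
  |a_n-a_m|\le K\,n^\gamma(n-m)^\eta\qquad\text{for all integers }0\le m\le n .
\]
\end{lemma}

\begin{proof}
Let
\[
  K_n:=\max_{0\le i<j\le n}\frac{|a_j-a_i|}{j^\gamma(j-i)^\eta}<\infty .
\]
We have to show that $K_n$ is bounded. Since \eqref{eq:recursion} holds with
only finitely many exceptions, there is a constant $C$ such that
$|a_m-b\,\E\,a_{N_m}|\le Cn^\gamma$ whenever $0\le m\le n$ and $n\ge1$.

Let $n>s$ and $0\le m<n$. Put $h:=n-m$ and $D:=N_n-N_m$. By \eqref{def:N}, we
have $0\le D\le h$ and $\E[D\mid V]\le hV$. As $N_m\le N_n\le n$,
\begin{equation}\label{eq:increment}
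  |a_n-a_m|\le2Cn^\gamma+b\,\E\,|a_{N_n}-a_{N_m}|
  \le2Cn^\gamma+K_n\,b\,\E[N_n^\gamma D^\eta].
\end{equation}
Now $N_n^\gamma\le(nV)^\gamma+|N_n-nV|^\gamma$, and
$\E[D^\eta\mid V]\le(hV)^\eta$ by Jensen's inequality. Together with
\eqref{eq:binomial}, this gives, uniformly in $m$,
\begin{align*}
  b\,\E[N_n^\gamma D^\eta]
  &\le b\,n^\gamma\,\E[V^\gamma D^\eta]+b\,h^\eta\,\E\,|N_n-nV|^\gamma\\
  &\le\bigl(\lambda(\gamma+\eta)+O(n^{-\gamma/2})\bigr)\,n^\gamma h^\eta .
\end{align*}
By \eqref{eq:exponents}, $\lambda(\gamma+\eta)<1$. So there is a $\rho<1$ that
bounds the factor in parentheses for all large $n$. Divide
\eqref{eq:increment} by $n^\gamma h^\eta$, use $h\ge1$, and maximize over $m$.
For large $n$ we obtain $K_n\le\max\{K_{n-1},\,2C+\rho K_n\}$, and therefore
\[
  K_n\le\max\Bigl\{K_{n-1},\,\frac{2C}{1-\rho}\Bigr\}.
\]
Hence $K_n$ is bounded.
\end{proof}

\subsection{Proof of the asymptotic formula}\label{sec:renewal}

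Let $A$ be the continuous function on $[0,\infty)$ that vanishes on
$[0,\frac12]$, satisfies $A(n)=a_n$, and is affine on $[\frac12,1]$ and on each
$[n,n+1]$ with $n\ge1$. Since $a_0=0$, the value $A(y)$ always lies between
$a_{\lfloor y\rfloor}$ and $a_{\lfloor y\rfloor+1}$. Lemma~\ref{lem:holder}
therefore shows that, for a real $y$ and an integer $j$, both in $[0,x]$,
\begin{equation}\label{eq:A-holder}
  |A(y)-a_j|\le K(x+1)^\gamma\bigl(1+|y-j|^\eta\bigr).
\end{equation}
Define
\begin{equation}\label{def:g}
  g(x):=A(x)-b\,\E\,A(xV).
\end{equation}
This function vanishes on $[0,\frac12]$, and it is continuous by dominated
convergence. For $x\ge s+1$ and $n:=\lfloor x\rfloor$, we get from
\eqref{eq:recursion}, \eqref{eq:A-holder} and \eqref{eq:binomial} that
\begin{equation}\label{eq:g-bound}
  g(x)=\phi_n+\bigl(A(x)-a_n\bigr)+b\,\E\bigl[a_{N_n}-A(xV)\bigr]
  =O(x^{\gamma+\eta/2})=O(x^{\beta-\delta/4}).
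\end{equation}

Put $Z(t):=e^{-\beta t}A(e^t)$ and $z(t):=e^{-\beta t}g(e^t)$. Both functions
are continuous and vanish for $t\le-\ln2$, and $z(t)=O(e^{-\delta t/4})$.
Because $A(0)=0$, equation \eqref{def:g} reads
\[
  Z(t)=z(t)+b\,\E\bigl[V^\beta Z(t+\ln V);\,V>0\bigr]
      =z(t)+\E\,Z(t+\ln\widehat V).
\]
The key renewal theorem (Theorem~\ref{thm:krt} with $\xi=-\ln\widehat V$) gives
$Z(t)=\varpi(t)+o(1)$ as $t\to\infty$, where
\begin{equation}\label{eq:varpi}
  \varpi(t)=
  \begin{cases}
    \displaystyle\frac1\mu\int_0^\infty g(x)\,x^{-\beta-1}\,\mathrm dx
      &\text{if }d=0,\\[3mm]
    \displaystyle\frac d\mu\sum_{j\in\ZZ}z(t+jd)&\text{if }d>0 .
  \end{cases}
\end{equation}
The series is $d$-periodic and converges uniformly on compact sets, so $\varpi$
is continuous and bounded. Taking $t=\ln n$ proves \eqref{eq:mean}.

\subsection{Lower bound on the mean}\label{sec:lower}

Suppose that all $\phi_n\ge0$ and that $\phi_k>0$ for some $k\ge s_1$. Since
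$a_n=\E\sum_{v\in T_n}\phi_{n_v}$, all $a_n$ are nonnegative and $a_k>0$. Let
$L:=k+s+1$. For $n\ge L$ we have $0\le k-s_1\le n-c$. As $\P(0<V<1)>0$, this
implies $\P(N_n=k)>0$, and so $a_n>0$ by \eqref{eq:recursion}.

We compare $a_n$ with $f(n):=(n^\beta+n^\gamma)\one(n\ge L)$. For integers
$j\ge0$ and reals $y\ge0$,
\[
  |f(j)-y^\beta-y^\gamma|\le|j-y|^\beta+|j-y|^\gamma+2L .
\]
With $j=N_n$ and $y=nV$, estimate \eqref{eq:binomial} gives
\[
  b\,\E\,f(N_n)=n^\beta+\lambda(\gamma)\,n^\gamma+O(n^{\beta/2}).
\]
Here $\lambda(\gamma)>1$ and $\gamma>\beta/2$. Hence there is an $L'\ge L$ such
that $b\,\E\,f(N_n)\ge f(n)$ for all $n\ge L'$.

Since $a_n>0$ wherever $f(n)>0$, we can choose $\kappa>0$ such that
$r_n:=a_n-\kappa f(n)\ge0$ for all $n<L'$. If $n\ge L'$ and $r_j\ge0$ for all
$j<n$, then by \eqref{eq:recursion} and \eqref{def:q},
\[
  r_n\ge b\,\E\,r_{N_n}\ge q_nr_n ,
\]
and $q_n<1$ forces $r_n\ge0$. By induction, $a_n\ge\kappa n^\beta$ for all
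$n\ge L$. It follows from \eqref{eq:mean} that $\varpi(t)\ge\kappa$ for every
$t$; in the lattice case, take $n=\lfloor e^{t+jd}\rfloor$ with $j\to\infty$ and
use the continuity of $\varpi$. This completes the proof of
Theorem~\ref{thm:mean}.\qed

\section{Contraction method}

For Theorem~\ref{thm:limit} we use the usual $L_2$ contraction argument (see
\cite{roesler}), carried out directly on the coupling of $X_n$ with $W$.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
A superscript $(i)$ refers to the subtree at the $i$-th child of the root. We
have $W_{k+1}=\sum_iV_i^\beta W_k^{(i)}$, and conditioning on the split vector
$\V$ of the root gives
\[
  \Var W_{k+1}=\lambda(2\beta)\Var W_k+\Var\Bigl(\sum_iV_i^\beta\Bigr).
\]
As $\lambda(2\beta)<1$, the martingale converges in $L_2$. So $\E W=1$ and
$W=\sum_iV_i^\beta W^{(i)}$, and \eqref{eq:var} holds. Given two centered
square-integrable solutions of the equation for $Y$, insert independent copies
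of an optimal coupling into its right-hand side. This shows that their
Wasserstein distance $\ell_2$ satisfies $\ell_2^2\le\lambda(2\beta)\ell_2^2$,
which proves uniqueness.

Let $\Delta_n:=X_n-a_nW$. This variable is centered, and it is in $L_2$ by
Section~\ref{sec:recursion}. Put $\tau_n:=n^{-\beta}\|\Delta_n\|_2$ and
$\tau_0:=0$. If $n>s$ and the children of the root receive $n_1,\dots,n_b$
balls, then
\begin{equation}\label{eq:Delta}
  \Delta_n=\sum_{i=1}^b\Delta^{(i)}_{n_i}+\phi(T_n)
  +\sum_{i=1}^b\bigl(a_{n_i}-V_i^\beta a_n\bigr)W^{(i)} .
\end{equation}
The variables $n^{-\beta}(a_{N_n}-V^\beta a_n)$ are uniformly bounded and tend
to $0$ a.s. On $\{V=0\}$ this holds because $N_n=s_1$. On $\{V>0\}$ it follows
from \eqref{eq:mean}, since $N_n/n\to V$, the function $\varpi$ is uniformly
continuous, and $\varpi(\ln n+\ln V)=\varpi(\ln n)$. Now $(n_I,V_I)$ has the law
of $(N_n,V)$, and $W^{(i)}$ is independent of $(n_i,V_i)$. So the last sum in
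\eqref{eq:Delta} has $L_2$ norm $o(n^\beta)$, as does $\phi(T_n)$. Given
$n_1,\dots,n_b$, the terms of the first sum are independent and centered.
Therefore
\begin{equation}\label{eq:tau}
  \tau_n\le\Bigl(b\,\E\bigl[(N_n/n)^{2\beta}\tau_{N_n}^2\bigr]\Bigr)^{1/2}+o(1).
\end{equation}
Since $b\,\E(N_n/n)^{2\beta}\to\lambda(2\beta)<1$, there is a $\rho<1$ such that
$\tau_n\le\rho\max_{j\le n}\tau_j+1$ for large $n$. As in
Lemma~\ref{lem:holder}, it follows that $\tau_n$ is bounded. Let
$\tau:=\limsup_n\tau_n$. On $\{V>0\}$ we have $N_n\to\infty$, so \eqref{eq:tau}
and the reverse Fatou lemma give $\tau\le\lambda(2\beta)^{1/2}\tau$. Thus
$\tau=0$, and \eqref{eq:limit} follows by \eqref{eq:mean}.
\end{proof}

\appendix
\section{Some renewal theory}

We use the following special case of the key renewal theorem
\cite[Section~XI.1]{feller}.

\begin{theorem}[Key renewal theorem]\label{thm:krt}
Let $\xi\ge0$ be a random variable with mean $\mu\in(0,\infty)$ and span $d$,
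where $d=0$ if $\xi$ is nonlattice. Let $Z$ and $z$ be continuous functions on
$\RR$ that vanish on a half-line $(-\infty,t_0]$ and satisfy
$Z(t)=z(t)+\E\,Z(t-\xi)$ for all $t$. Suppose that $z(t)=O(e^{-\varepsilon t})$
for some $\varepsilon>0$. Then, as $t\to\infty$,
\[
  Z(t)=\frac1\mu\int_{\RR}z(u)\,\mathrm du+o(1)\quad\text{if }d=0,
  \qquad
  Z(t)=\frac d\mu\sum_{j\in\ZZ}z(t+jd)+o(1)\quad\text{if }d>0 .
\]
\end{theorem}

To match this with the statement in \cite{feller}, shift $t_0$ to $0$ and note
that $z$ is directly Riemann integrable. An atom of $\xi$ at $0$ is removed by
conditioning on $\xi>0$, which divides both $z$ and $\mu$ by $\P(\xi>0)$. In the
lattice case, \cite{feller} states the limit along each progression $t+d\ZZ$,
and the convergence is uniform for the following reason. Let $u_k\in[0,1]$ be
the renewal mass at $kd$, so that $u_k=0$ for $k<0$ and $u_k\to d/\mu$ as
$k\to\infty$. Then $Z(t+kd)=\sum_ju_{k-j}\,z(t+jd)$, and
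\[
  \sup_{0\le t\le d}\Bigl|Z(t+kd)-\frac d\mu\sum_{j\in\ZZ}z(t+jd)\Bigr|
  \le\sum_{j\in\ZZ}\Bigl|u_{k-j}-\frac d\mu\Bigr|\sup_{[jd,(j+1)d]}|z| ,
\]
which tends to $0$ as $k\to\infty$ by dominated convergence.

\end{document}
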